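# The cyclic bar construction and the free loop space: a proof by one double complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ungheretti proved that the cyclic bar construction on the singular cochains of a finite type space is naturally equivalent, as a cyclic complex, to the cochains on the cocyclic model of its free loop space. His proof builds a homotopy coherent map from the $E_\infty$-structure on cochains. We give a direct proof that uses no operads and no homotopy commutativity. Apply the cyclic bar construction to the cochains on the spaces $\operatorname{Map}(\Delta^p,X)$. The result is a double complex, and projection onto its two edges gives the required zigzag.

## 1. Introduction

Let $k$ be a commutative ring. Let $S^*(X)$ be the differential graded algebra (dga) of normalized singular cochains of a space $X$, with coefficients in $k$. A *cyclic complex* is a functor from $\Lambda^{\mathrm{op}}$ to complexes, where $\Lambda$ is Connes' cyclic category. An *equivalence* is a map of cyclic complexes that is a quasi-isomorphism at each object $[n]$.

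We compare two cyclic complexes:
$$B^{\mathrm{cyc}}_nS^*(X)=S^*(X)^{\otimes(n+1)}\qquad\text{and}\qquad S^*(\operatorname{Map}(S^1_n,X))=S^*(X^{n+1}).$$
For each $n$ they are related by the Alexander–Whitney cross product
$$\kappa_n\colon S^*(X)^{\otimes(n+1)}\to S^*(X^{n+1}),\qquad a_0\otimes\dots\otimes a_n\mapsto \mathrm{pr}_0^*a_0\cup\dots\cup \mathrm{pr}_n^*a_n .$$
Jones [J] used these maps in his computation of the cohomology of free loop spaces. However, they commute neither with the cyclic operator nor with the last face. Ungheretti [U1] identified this gap and filled it. We prove his Main Theorem in the following form.

**Theorem.** *For every space $X$ and commutative ring $k$ there are maps of cyclic complexes, natural in $X$,*
$$B^{\mathrm{cyc}}_\bullet S^*(X)\xleftarrow{\ \alpha\ }R_\bullet(X)\xrightarrow{\ \beta\ }S^*(\operatorname{Map}(S^1_\bullet,X)).$$
*The map $\alpha$ is always an equivalence, so $R(X)$ is a resolution of the cyclic bar construction. The map $\beta$ is an equivalence if and only if all the $\kappa_n$ are quasi-isomorphisms. In particular, both maps are equivalences when $k$ is a principal ideal domain and $X$ has finite type homology over $k$.*

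The resolution used in [U1] is the two-sided bar resolution $QB^{\mathrm{cyc}}_\bullet S^*(X)$. Section 4 shows that the theorem also holds with that particular resolution in place of $R(X)$.

### Previous work

Ungheretti starts from an acyclic operad that acts naturally on cochains and contains the cup product, as constructed by McClure–Smith [MS] and Berger–Fresse [BF]. He proves a compatibility lemma for the cyclic structure maps and the projections $X^{n+1}\to X$. By induction over the nerve of $\Lambda^{\mathrm{op}}$, he then chooses operations that make $\kappa$ homotopy coherent. Finally he converts the coherent map into a strict map out of the bar resolution. His dihedral version [U2] follows the same method with a larger operad.

There are other approaches to Jones' isomorphism. Those through higher Hochschild homology or factorization homology [GTZ, AF] also use the $E_\infty$-structure on cochains, and they work in $\infty$-categories. Rivera and Tolosa [RT] use the cobar construction to compare mixed complexes. Their result concerns the totalized objects and does not give a levelwise equivalence of cyclic complexes. I know of no earlier proof of Ungheretti's theorem that avoids the coherent commutativity of the cup product.

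### What is new

The contribution is the explicit zigzag of Section 3 and its proof. Both maps are strictly cyclic by construction. This removes the operad, its action, its acyclicity, the compatibility lemma and the inductive choice of operations. The only commutativity used is that of $k$-valued functions on a set. The only substantial results quoted are the Eilenberg–Zilber and Künneth theorems, which [U1] also needs. We apply them for one $n$ at a time, with no equivariance.

The ingredients are classical. Comparing the two edges of a double complex is the method of Weil's proof of de Rham's theorem. Maps out of $\Delta^p\times\Delta^q$ are used in Dress's construction of the Serre spectral sequence [D]. Applying a non-additive functor levelwise to a simplicial resolution goes back to Dold and Puppe [DP].

## 2. Conventions and standard facts

Complexes are graded cohomologically. We use the classical signs: $da=a\circ\partial$, and the cup product has no sign. Multiplying degree $q$ by $(-1)^{q(q+1)/2}$ gives a natural dga isomorphism to the version with Koszul signs. A complex is *contractible* if its identity map is null-homotopic.

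For a dga $A$, write $B_nA=B_n^{\mathrm{cyc}}A=A^{\otimes(n+1)}$. Its structure maps act on $a_0\otimes\dots\otimes a_n$ as follows:

- $d_i$ multiplies $a_i$ and $a_{i+1}$, for $i<n$;
- $s_i$ inserts $1$ after $a_i$;
- $t$ moves $a_n$ to the front, with the Koszul sign;
- $d_n=d_0t$.

This is a functor from dgas to cyclic complexes. For a set or space $Z$, the corresponding maps of the cocyclic object $\operatorname{Map}(S^1_\bullet,Z)=Z^{\bullet+1}$ repeat $z_i$, omit $z_{i+1}$, and move $z_0$ to the end.

For a cosimplicial $k$-module $M$, let $N^pM\subset M^p$ be the intersection of the kernels of the codegeneracies, with $N^0M=M^0$. Then $NM$ is a complex under $\delta=\sum(-1)^i\delta^i$. Writing $k^Z$ for the functions on a set $Z$, we have
$$S^*(X)=N\big(k^{\operatorname{Sing}_\bullet X}\big).$$

Besides the homotopy invariance of singular cochains, we use three facts.

**(N) Normalization.** The inclusion $N^pM\subset M^p$ has a retraction that is natural in $M$. This is [W, Lemma 8.3.7], applied in the opposite of the category of modules.

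**(EZ) Eilenberg–Zilber.** For cosimplicial modules $M_0,\dots,M_n$, the Alexander–Whitney map
$$\mathrm{AW}\colon NM_0\otimes\dots\otimes NM_n\to N(M_0\otimes\dots\otimes M_n)$$
is a chain homotopy equivalence. The tensor product on the right is levelwise. See [M, VIII.8] for simplicial modules and [DP, §2] for arbitrary abelian categories, which includes the cosimplicial case.

**(K) Künneth.** If $k$ is a principal ideal domain and each $H_i(X;k)$ is finitely generated, then each $\kappa_n$ is a quasi-isomorphism. Indeed, $S_*(X)$ is then homotopy equivalent to a non-negatively graded complex of finitely generated free modules [S, §5.5]. For such a complex, duals commute with tensor powers. The claim follows by dualizing the Eilenberg–Zilber equivalence for singular chains.

## 3. Proof of the theorem

### The construction

For a set $Z$, give $k^Z$ the pointwise product and define
$$\mu\colon B_n(k^Z)\to k^{Z^{n+1}},\qquad \mu(f_0\otimes\dots\otimes f_n)(z_0,\dots,z_n)=f_0(z_0)\cdots f_n(z_n).$$
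This is a map of cyclic modules, natural in $Z$. Multiplying adjacent functions repeats a variable, and inserting $1$ omits a variable. Rotating the functions rotates the variables, because $k$ is commutative.

The spaces $P_p=\operatorname{Map}(\Delta^p,X)$, with the compact-open topology, form a simplicial space. Since $\Delta^p$ is compact Hausdorff, a singular $q$-simplex of $P_p$ is the same as a map $\Delta^p\times\Delta^q\to X$. Put
$$A^p=S^*(P_p),\qquad A^{p,q}=S^q(P_p).$$
Then $A^\bullet$ is a cosimplicial dga, and
$$A^0=S^*(X),\qquad A^{\bullet,0}=k^{\operatorname{Sing}_\bullet X}.$$
Both are identities of algebras, since the cup product of $0$-cochains is the pointwise product.

Apply $B_n$ to each $A^p$ and normalize in $p$. This gives a first-quadrant double complex
$$C_n^{p,q}=\text{the degree }q\text{ part of }N^p(B_nA^\bullet).$$
Its columns ($p$ fixed) have the differential $d$ of $(A^p)^{\otimes(n+1)}$. Its rows ($q$ fixed) have the differential $\delta$. Since $B$ is a functor, $[n]\mapsto C_n$ is a cyclic double complex. Define
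$$R_n(X)=\operatorname{Tot}C_n,\qquad D=\delta+(-1)^pd .$$

Column $0$ and row $0$ are quotient cyclic complexes of $R(X)$. The two projections are
$$\alpha\colon R_n(X)\to B_nS^*(X),\qquad \rho\colon R_n(X)\to N\big(B_n(k^{\operatorname{Sing}_\bullet X})\big).$$
Since $(\operatorname{Sing}_pX)^{n+1}=\operatorname{Sing}_p(X^{n+1})$, the map $\mu$ induces a cyclic map
$$N\mu\colon N\big(B_n(k^{\operatorname{Sing}_\bullet X})\big)\to S^*(X^{n+1}).$$
Set $\beta=N\mu\circ\rho$. Then $\alpha$ and $\beta$ are maps of cyclic complexes, natural in $X$. For the rest of the proof we fix $n$.

### Step 1. Every column with $p>0$ is contractible

Let $c\colon X\to P_p$ be the inclusion of the constant maps, and let $e\colon P_p\to X$ be evaluation at the vertex $0$. The linear contraction of $\Delta^p$ to that vertex gives $ce\simeq\mathrm{id}$. Hence the identity of $(A^p)^{\otimes(n+1)}$ is chain homotopic to $(e^*c^*)^{\otimes(n+1)}$.

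The map $(c^*)^{\otimes(n+1)}\colon B_nA^p\to B_nA^0$ is a composite of $p>0$ codegeneracies, so it vanishes on $C_n^{p,*}$. Therefore the inclusion $C_n^{p,*}\subset B_nA^p$ is null-homotopic. By (N) this inclusion has a retraction, which commutes with $d$ by naturality. So the identity of $C_n^{p,*}$ is null-homotopic.

### Step 2. Every row with $q>0$ is contractible

First consider $C_0$. The module $C_0^{p,q}$ consists of the functions on the set of maps $\Delta^p\times\Delta^q\to X$ that vanish on maps degenerate in either variable. Exchanging the two variables identifies row $q$ of $C_0$ with column $q$ of $C_0$. By Step 1, the row $N(A^{\bullet,q})$ is therefore contractible for $q>0$.

In general, row $q$ of $C_n$ is
$$\bigoplus_{q_0+\dots+q_n=q}N\big(A^{\bullet,q_0}\otimes\dots\otimes A^{\bullet,q_n}\big).$$
By (EZ), each summand is homotopy equivalent to $N(A^{\bullet,q_0})\otimes\dots\otimes N(A^{\bullet,q_n})$. If $q>0$, then some $q_i>0$. That factor is contractible, and hence so is the tensor product.

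### Step 3. Conclusion

A first-quadrant double complex with exact columns, or with exact rows, has an acyclic total complex. So $\ker\alpha$ is acyclic by Step 1, and $\ker\rho$ is acyclic by Step 2. Thus the surjections $\alpha$ and $\rho$ are quasi-isomorphisms.

By the definition of the cup product, the composite
$$S^*(X)^{\otimes(n+1)}\xrightarrow{\ \mathrm{AW}\ }N\big((k^{\operatorname{Sing}_\bullet X})^{\otimes(n+1)}\big)\xrightarrow{\ N\mu\ }S^*(X^{n+1})$$
is $\kappa_n$. The first map is a quasi-isomorphism by (EZ). Hence $\beta=N\mu\circ\rho$ is a quasi-isomorphism at level $n$ exactly when $\kappa_n$ is. The last assertion of the theorem follows from (K). ∎

## 4. The same zigzag with the bar resolution

The theorem is now proved. To replace $R(X)$ by the resolution used in [U1], we use the usual comparison argument for bar resolutions (cf. [M, Chapter IX]). We write it out to make naturality in $X$ visible.

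Put $F=B^{\mathrm{cyc}}_\bullet S^*(X)$. The complex $(QF)_n$ is the direct sum, over $r\ge0$ and all strings
$$[n]\xleftarrow{f_0}[n_0]\xleftarrow{f_1}\cdots\xleftarrow{f_r}[n_r]\quad\text{in }\Lambda^{\mathrm{op}},$$
of shifted copies of $F_{n_r}$. We write its elements as $(f_0,\dots,f_r;x)$, of degree $|x|-r$. Morphisms of $\Lambda^{\mathrm{op}}$ act by composition with $f_0$. The differential is $\partial(f_0;x)=(f_0;dx)$ and, for $r>0$,
$$\begin{aligned}\partial(f_0,\dots,f_r;x)={}&\sum_{j=0}^{r-1}(-1)^j(f_0,\dots,f_jf_{j+1},\dots,f_r;x)\\&+(-1)^r(f_0,\dots,f_{r-1};f_rx)+(-1)^r(f_0,\dots,f_r;dx).\end{aligned}$$
The augmentation $\varepsilon\colon QF\to F$ sends $(f_0;x)$ to $f_0x$ and vanishes for $r>0$. Put $\eta x=(1;x)$ and $u(f_0,\dots,f_r;x)=(1,f_0,\dots,f_r;x)$. Then
$$\varepsilon\eta=1,\qquad \partial u+u\partial=1-\eta\varepsilon,$$
so $\varepsilon$ is an equivalence.

**Proposition.** *There is an equivalence $\lambda\colon QF\to R(X)$, natural in $X$, with $\alpha\lambda=\varepsilon$. Consequently the theorem also holds for the zigzag*
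$$B^{\mathrm{cyc}}_\bullet S^*(X)\xleftarrow{\ \varepsilon\ }QB^{\mathrm{cyc}}_\bullet S^*(X)\xrightarrow{\ \beta\lambda\ }S^*(\operatorname{Map}(S^1_\bullet,X)).$$

*Proof.* The contractions in Step 1 are natural in $X$, since they come from a fixed contraction of $\Delta^p$. Multiply the contraction of column $p$ by $(-1)^p$, and call the resulting operator on $\ker\alpha$ by the name $h$. Then $Dh+hD=1+v$, where $v=\delta h+h\delta$.

The operator $v$ commutes with $D$ and lowers $q$, so it is nilpotent in each total degree. Thus $H=h(1+v)^{-1}$ is a natural contraction of $\ker\alpha$ at each level $n$.

Extend $H$ by zero on column $0$. The chain map $1-DH-HD$ vanishes on $\ker\alpha$, so it factors as $\gamma\alpha$ for a unique chain map $\gamma\colon F_n\to R_n(X)$. We obtain
$$\alpha H=0,\qquad \alpha\gamma=1,\qquad DH+HD=1-\gamma\alpha. \tag{1}$$

Define
$$\lambda(f_0,\dots,f_r;x)=f_0Hf_1H\cdots Hf_r\,\gamma x .$$
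This map commutes with the action of $\Lambda^{\mathrm{op}}$ and is natural in $X$. It satisfies $\alpha\lambda=\varepsilon$, $\lambda\eta=\gamma$ and $\lambda u=H\lambda$.

The identity $D\lambda=\lambda\partial$ is clear for $r=0$. If it holds on $z$, then
$$D\lambda uz=DH\lambda z=(1-\gamma\alpha-HD)\lambda z=\lambda(1-\eta\varepsilon-u\partial)z=\lambda\partial uz .$$
Since $(f_0,\dots,f_r;x)=f_0\cdot u(f_1,\dots,f_r;x)$ for $r>0$, it holds for all $r$. Finally, $\lambda$ is an equivalence because $\alpha$ and $\varepsilon$ are. ∎

## 5. Complements

Nothing in this section is needed above. It shows that the same double complex gives the other comparison results of [U1] and [U2].

### The comparison extends the Alexander–Whitney map

For $y\colon\Delta^p\times\Delta^q\to X$, let $[y]\in S_{p+q}(X)$ be the image under $y$ of the shuffle product of the two identity simplices. By the standard properties of that product [M, VIII.8], $[y]=0$ if $y$ is degenerate in either variable, $[y]=y$ if $p=0$ or $q=0$, and
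$$\partial[y]=\sum_i(-1)^i[y\circ(\delta^i\times1)]+(-1)^p\sum_j(-1)^j[y\circ(1\times\delta^j)].$$
So $(\psi a)(y)=a([y])$ defines a chain map $\psi\colon S^*(X)\to R_0(X)$ with $\alpha\psi=\beta\psi=1$.

The map $\mathrm{AW}\colon C_0^{\otimes(n+1)}\to C_n$ is a map of double complexes. Totalizing gives a chain map $\theta\colon R_0(X)^{\otimes(n+1)}\to R_n(X)$. On elements of bidegrees $(p_i,q_i)$ it is $\mathrm{AW}$ times the usual sign $(-1)^{\sum_{i<j}q_ip_j}$. This sign is $+1$ on both edges, so
$$\alpha\theta=\alpha^{\otimes(n+1)},\qquad \beta\theta=\kappa_n\circ\beta^{\otimes(n+1)}.$$
Hence $\gamma'=\theta\psi^{\otimes(n+1)}$ satisfies $\alpha\gamma'=1$ and $\beta\gamma'=\kappa_n$. In particular, our zigzag induces the cross product on cohomology.

The maps $\gamma'$ and $H'=H(1-\gamma'\alpha)$ also satisfy (1). Using them to define $\lambda$ gives $\beta\lambda\eta=\kappa_n$ exactly. This recovers the coherent extension of the Alexander–Whitney maps in [U1, Proposition 2].

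### Chains

Replace $A^\bullet$ by the simplicial dg coalgebra $S_*(P_\bullet)$. Replace $B$ by the cyclic cobar construction $\Omega^{\mathrm{cyc}}$, and $N$ by the quotient by degenerate elements.

Column $0$ and row $0$ are now subcomplexes. The column is $\Omega^{\mathrm{cyc}}S_*(X)$. The row is exactly $S_*(X^{\bullet+1})$, because $k[Z]^{\otimes(n+1)}=k[Z^{n+1}]$. Steps 1 and 2, with the arrows reversed, show that both inclusions are equivalences of cocyclic complexes. This proves [U1, Remark 1] for every $X$ and $k$.

### Reflections

Reversing the vertices of a $q$-simplex, with the sign $(-1)^{q(q+1)/2}$, gives a natural anti-involution $a\mapsto\bar a$ of the cochain algebra [U2, §2]. So each $B_\bullet A^p$ is a dihedral complex, naturally in $p$, with reflection
$$a_0\otimes\dots\otimes a_n\mapsto\pm\,\bar a_0\otimes\bar a_n\otimes\dots\otimes\bar a_1 ,$$
where the sign is the Koszul sign. The involution is the identity on $0$-cochains. Hence $\mu$ carries this reflection to the one induced by $(z_0,\dots,z_n)\mapsto(z_0,z_n,\dots,z_1)$.

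Thus $\alpha$ and $\beta$ are maps of dihedral complexes, and Section 4 applies unchanged to the dihedral category. This proves [U2, Proposition 6.1].
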